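# The structure of 1-perfectly orientable graphs

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

An orientation of a graph is *1-perfect* if every out-neighbourhood is a clique. A graph that has one is *1-perfectly orientable* (1-p.o.). Chordal graphs and circular-arc graphs are examples. In 1982 Skrien asked for a characterization of the class.

A graph is *representable in H* if it is the intersection graph of connected subgraphs of H. An *obstruction* is a graph that is not 1-p.o. but all of whose proper induced minors are.

### Previous work

I had no access to the literature, so attributions beyond the source paper, and claims of novelty, rest on memory.

- Recognition reduces to 2-SAT, and graphs representable in a connected graph with at most one cycle are 1-p.o. (Prisner; Bang-Jensen, Huang and Prisner, 1993). The latter authors characterized the class by arbitrary pointed sets. They conjectured that every 1-p.o. graph is representable in a cactus.
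- Hartinger and Milanič proved that the class is closed under induced minors. They found ten sporadic obstructions and two infinite sequences.
- Structural characterizations were known within special classes, including line graphs, triangle-free graphs, cographs and co-bipartite graphs. The source paper, by Brešar, Hartinger, Kos and Milanič, treats $K_4$-minor-free graphs. It asks about planar graphs, and whether treewidth is bounded in terms of the clique number $\omega$.
- Dallard, Milanič and Štorgel answered the treewidth question. Their tree-decompositions have bags of independence number at most 3, which gives treewidth at most $6\omega-4$.
- Some vertex neighbourhood is a union of two cliques (Beisegel, Chudnovsky, Gurvich, Milanič and Servatius). So is every minimal separator (see Milanič, Penev, Pivač and Vušković).
- Aboulker, Aubian and Charbit decomposed the orientations whose out-neighbourhoods are *transitive* tournaments.

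### New results

The cycle power $C_n^k$ has vertex set $\mathbb Z_n$, with two vertices adjacent when their cyclic distance is at most $k$. Call a graph *basic* if it is $K_1$, or $C_n^k$ with $k\ge1$ and $n\ge 2k+2$.

A vertex $x$ is *dominated* by $m\ne x$ if $N[x]\subseteq N[m]$. A *hinge* of a 1-perfect orientation is a dominated vertex whose in-neighbourhood is a clique. The neighbourhood of a hinge is thus a union of two cliques with a common vertex.

**Theorem A (structure).** Every 1-perfect orientation of a connected non-basic graph has a hinge. Consequently, the connected 1-perfect oriented graphs are exactly those obtained from a 1-perfect orientation of a basic graph by repeating the following operation:

> Choose disjoint cliques $I,O$ such that all out-neighbours of vertices of $I$ lie in $I\cup O$, and some vertex of $I\cup O$ is adjacent to all the others. Add a vertex with in-neighbourhood $I$ and out-neighbourhood $O$.

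The starting orientations are listed in Section 3. For $I=\emptyset$ the operation adds a simplicial vertex. Theorem A therefore extends the source paper's construction, a cycle or $K_1$ plus simplicial vertices, to the entire class.

**Theorem B (representation).**

1. Every 1-p.o. graph has a tree-decomposition in which each bag is a union of two cliques and has at most $2\omega-1$ vertices. So its treewidth is at most $2\omega-2$, and this is sharp for every $\omega$.
2. A graph is 1-p.o. if and only if it is the intersection graph of connected subgraphs $R_v$ of a $K_4$-minor-free graph, with points $p_v\in R_v$, such that whenever $R_u$ meets $R_v$ we have $p_u\in R_v$ or $p_v\in R_u$.
3. Some 1-p.o. graph on ten vertices is not representable in any outerplanar graph.

Thus the cactus conjecture is false, but it becomes true with "$K_4$-minor-free graph" in place of "cactus".

**Theorem C (obstructions).**

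1. For every $k$ there are only finitely many obstructions with $\omega\le k$. Among graphs with $\omega\le k$, the 1-p.o. graphs are characterized by a finite, computable list of forbidden induced minors.
2. For every $r\ge1$ there are at least $2^{r^2}/(6r+11)!$ non-isomorphic obstructions on $6r+11$ vertices. Every split graph is an induced subgraph of an obstruction.
3. Recognizing 1-p.o. graphs is NL-complete.

Part 1 applies to planar graphs and to every proper minor-closed class.

A *hole* is an induced cycle of length at least 4. A *wheel* is a hole together with a vertex adjacent to all of it. Put $e(G)=c_1-c_2+c_3-\cdots$, where $c_j$ counts the cliques of size $j$.

**Theorem D.** For a connected graph $G$ with no induced wheel, the following are equivalent: (i) $G$ is 1-p.o.; (ii) $e(G)\ge0$; (iii) $G$ is representable in a connected graph with at most one cycle.

This single criterion covers the triangle-free, block-cactus and $K_4$-minor-free cases.

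**Scope.** The two general characterizations carry auxiliary data: the orientation in A and the points in B(2). Theorem C(3) shows that any characterization must be able to express 2-SAT. I do not list the finite sets in C(1) explicitly.

## 2. Preliminaries

Cliques may be empty, and connected sets are nonempty. Two sets are *anticomplete* if they are disjoint and no edge joins them. Adding a simplicial vertex preserves being 1-p.o., since its edges can be directed away from it.

Fix a 1-perfect orientation $D$ of $G=(V,E)$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. Define
$$\operatorname{In}(X)=\{v\notin X: v\text{ has an out-neighbour in }X\},\qquad \operatorname{Out}(X)=N(X)\setminus \operatorname{In}(X).$$

No vertex has two nonadjacent out-neighbours. This gives two facts.

**(F1)** If $X,Y$ are anticomplete, then $\operatorname{In}(X)\cap N(Y)\subseteq\operatorname{Out}(Y)$.

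**(F2)** Every induced path consists of two directed paths, possibly trivial, running from its ends to a common vertex. Every hole is a directed cycle.

The first lemma is essentially due to Bang-Jensen, Huang and Prisner.

**Lemma 1.** If $X$ is connected, then $D[X]$ has a unique terminal strong component $T$, and $t\to o$ for all $t\in T$ and $o\in\operatorname{Out}(X)$. In particular, $\operatorname{Out}(X)$ is a clique of size at most $\omega-1$.

*Proof.* By (F2), any two vertices of $X$ can reach a common vertex in $D[X]$. So $T$ is unique and is reachable from all of $X$.

Let $o\in\operatorname{Out}(X)$. If $x,y\in X$, $x\to o$ and $x\to y$, then $y$ is adjacent to $o$, and hence $y\to o$. Since $o$ has an in-neighbour in $X$, every vertex of $T$ points to $o$. ∎

The next lemma localizes the result of Beisegel et al.

**Lemma 2.** If $X\neq\emptyset$ and $\operatorname{In}(X)$ is a clique, then $N^-(x)$ is a clique for some $x\in X$.

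*Proof.* Passing to a subset, assume $X$ is minimal with these two properties. Put $I=\operatorname{In}(X)$.

Let $i\in I$ and $X'=X\setminus N(i)$, a proper subset of $X$. Every $z\in\operatorname{In}(X')$ lies in $I\setminus\{i\}$ or in $X\cap N(i)$, so it is adjacent to $i$. As $z$ has an out-neighbour nonadjacent to $i$, we have $i\to z$. Thus $\operatorname{In}(X')\subseteq N^+(i)$ is a clique, and minimality gives $X'=\emptyset$.

So $I$ is complete to $X$. For $x\in X$, the set $\operatorname{In}(X\setminus\{x\})\subseteq I\cup\{x\}$ is then a clique. Hence $X=\{x\}$ and $N^-(x)=I$. ∎

## 3. Proof of Theorem A

**Lemma 3.** Suppose $G$ is connected and has anticomplete connected sets $X_1,X_2$ such that $\operatorname{In}(X_1)\cup\operatorname{In}(X_2)$ is a clique. Then $D$ has a hinge.

*Proof.* Choose such a pair with $|X_1|+|X_2|$ minimum. We first find, possibly after exchanging the indices, a vertex $m\in\operatorname{Out}(X_1)$ complete to $\operatorname{In}(X_1)$.

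If one of the In-sets is empty, say $\operatorname{In}(X_1)$, take any $m\in N(X_1)$. Otherwise pick $i_j\in\operatorname{In}(X_j)$ for $j=1,2$. These vertices are distinct by (F1), so they are adjacent, say $i_1\to i_2$. Then $i_2$ is adjacent to an out-neighbour of $i_1$ in $X_1$. By (F1), $m=i_2$ lies in $\operatorname{Out}(X_1)$, and it is complete to $\operatorname{In}(X_1)$.

By Lemma 1, $N(X_1)\subseteq N[m]$. Suppose $X_1\setminus N(m)$ is nonempty, and let $X'$ be one of its components. Vertices of $X_1\cap N(m)$ point to $m$, so they have no out-neighbour in $X'$. Hence $\operatorname{In}(X')\subseteq\operatorname{In}(X_1)$, and the pair $X',X_2$ contradicts minimality.

Thus $m$ dominates every vertex of $X_1$. Lemma 2 gives a hinge in $X_1$. ∎

Now suppose $G$ is connected, $n=|V|\ge2$, and $D$ has no hinge.

**Step 1: no vertex is dominated, and all in-neighbourhoods are cliques.**

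Fix $u\in V$ and put $Y=V\setminus N[u]$. Every component $X$ of $G[Y]$ satisfies $\operatorname{In}(X)\subseteq N^+(u)$. By Lemma 3, $Y$ is connected or empty. In either case $\operatorname{Out}(Y)$ is a clique contained in $N(u)$.

The set of vertices dominated by $u$ is $Z=N(u)\setminus N(Y)$. It is anticomplete to $Y$, so (F1) gives
$$\operatorname{In}(Z)\subseteq\{u\}\cup\operatorname{Out}(Y).$$
The right side is a clique. If $Z$ were nonempty, Lemma 2 would give a hinge. So $Z=\emptyset$ and $N(u)=N(Y)$. Applying (F1) to $\{u\}$ and $Y$ gives $N^-(u)\subseteq\operatorname{Out}(Y)$, which is a clique.

**Step 2: $G$ is basic.**

Skrien proved that a connected graph has an orientation in which all in- and out-neighbourhoods are cliques if and only if it is a proper circular-arc graph. So $G$ has a model by closed circular arcs with $2n$ distinct endpoints. No arc contains another, because no vertex is dominated. The rest of this step follows a reduction of Adamaszek, Adams, Frick, Peterson and Previte-Johnson.

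Suppose that, among all endpoints in clockwise order, the start of arc $a$ is immediately followed by the start of arc $b$. Since $b\not\subseteq a$, arc $b$ contains all of $a$ from that point on. Every arc meeting the remaining part of $a$ contains the start of $b$. So $b$ dominates $a$, a contradiction.

Hence starts and ends alternate. We may take the arcs to be $[j,\,j+k_j+\frac12]$ in $\mathbb R/n\mathbb Z$, with integers $0\le k_j<n$. Non-containment gives $k_{j+1}\ge k_j$ cyclically, so all $k_j$ equal some $k$. Thus $G=C_n^k$. Since $G$ is connected and not complete, $k\ge1$ and $n\ge2k+2$.

**Step 3: the construction.**

The operation preserves connectivity and 1-perfection. Conversely, deleting a hinge $x$ preserves connectivity, since $x$ is dominated. The sets $I=N^-(x)$ and $O=N^+(x)$ satisfy the conditions of the operation in $D-x$. Induction completes the proof. ∎

**The starting orientations.** If $n=2k+2$, the edges of $C_n^k$ are partitioned into 4-holes, one for each two antipodal pairs. An orientation is 1-perfect exactly when each of these holes is directed.

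If $n\ge2k+3$, only the clockwise and anticlockwise orientations are 1-perfect. For $k=1$ this is (F2), so let $k\ge2$. A clockwise arc $j\to j+d$ forces $j-d'\to j$ whenever $1\le d'\le k$ and $d+d'\in\{k+1,k+2\}$. Applying this twice, an arc of length $d\ge2$ forces its translates by $-(k+1)$ and $-(k+2)$, hence all its translates. The same rule links the lengths $1,k,2,k-1,\ldots$ in both directions. So one clockwise arc forces all of them.

## 4. Proof of Theorem B

**Lemma 4.** Let $X$ be connected, $I=\operatorname{In}(X)$ and $O=\operatorname{Out}(X)$. Suppose $I$ is a clique but $N(X)$ is not. Then there is a nonempty $Q\subseteq X$ such that $O\cup Q$ is a clique and every component $X'$ of $G[X\setminus Q]$ satisfies one of the following:

- **(a)** $\operatorname{In}(X')\subseteq I$.
- **(b)** $Q\cup\operatorname{In}(X')$ is a clique of size at most $\omega-1$, and $N(X')\setminus Q$ is a clique.

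*Proof.* Let $T$ be the terminal strong component of $D[X]$. Let $I_1$ consist of the vertices of $I$ with an in-neighbour in $T$, and put $I_0=I\setminus I_1$. By Lemma 1, each vertex of $I_1$ shares an in-neighbour with each vertex of $O$. So $I_1\cup O$ is a clique, and therefore $I_0\ne\emptyset$.

Let $W$ be the component of $G[(X\setminus T)\cup I_0]$ containing the clique $I_0$. Put $Q=N(W)\cap X$, so that $Q\subseteq T$. This set is nonempty because $X\cup I_0$ is connected.

No arc goes from $T$ to $W$. Hence $Q\subseteq\operatorname{Out}(W)$, so $Q$ is a clique. By Lemma 1, $O\cup Q$ is a clique too.

A component $X'$ of $G[X\setminus Q]$ has $\operatorname{In}(X')\subseteq I\cup Q$. It is either contained in $W$ or anticomplete to $W$. In the first case no arc goes from $Q$ to $X'$, which gives (a).

In the second case $N(X')$ misses $I_0$. So $N(X')\setminus Q\subseteq I_1\cup O$ is a clique. Also
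$$\operatorname{In}(X')\subseteq I_1\cup Q\subseteq N(W),$$
because $I_1$ is complete to $I_0$. By (F1), $Q\cup\operatorname{In}(X')\subseteq\operatorname{Out}(W)$. Lemma 1 gives (b). ∎

A *two-clique decomposition* is a tree-decomposition whose nodes $t$ are labelled by ordered pairs of cliques $(A_t,B_t)$, such that:

- the bag at $t$ is $A_t\cup B_t$;
- adjacent nodes $s,t$ have $A_s=A_t$ or $B_s=B_t$.

Exchanging the coordinates at every node preserves these conditions.

**Proposition 5.** Every 1-p.o. graph with clique number at most $k$, where $k\geq1$, has a two-clique decomposition with bags of size at most $2k-1$.

*Proof.* Use induction on $|V|$. A complete graph needs only the node $(V,V)$.

Suppose $G$ is the union of two proper induced subgraphs meeting in a clique $K$, possibly empty. In a decomposition of each, some bag $A\cup B$ contains $K$. Append the path $(A,K),(K,K)$ there, and identify the two nodes $(K,K)$.

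We may therefore assume that $G$ is connected, is not complete, and has no clique cutset. Call a connected set $X$ *admissible* if $N[X]\ne V$ and $\operatorname{In}(X)$ is a clique of size at most $k-1$.

*Claim.* If $X$ is admissible, then $G[N[X]]$ has a decomposition of the required kind with a node labelled $(\operatorname{In}(X),\operatorname{Out}(X))$.

We use induction on $|X|$. The set $N(X)$ is a cutset, so it is not a clique, and Lemma 4 applies. Start with adjacent nodes $(I,O)$ and $(I,O\cup Q)$. Their bags have size at most $(k-1)+k$.

Each component $X'$ of $G[X\setminus Q]$ is admissible. Write $I'=\operatorname{In}(X')$ and $O'=\operatorname{Out}(X')$. In case (a), attach the path
$$(I,O\cup Q),\quad(I,O'),\quad(I',O').$$
In case (b), put $P=N(X')\setminus Q$ and attach the path
$$(I,O\cup Q),\quad(P,O\cup Q),\quad(P,Q\cup I'),\quad(O',Q\cup I'),\quad(O',I').$$

All entries are cliques, and consecutive labels share a coordinate. Along either path the bags decrease under inclusion, ending at $N(X')$. At that end, attach the decomposition of $G[N[X']]$ given by induction, with coordinates exchanged in case (b). This proves the claim.

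Finally, choose a minimal separator $S$, with distinct components $X,Y$ of $G-S$ satisfying $N(X)=N(Y)=S$. Put $A=\operatorname{Out}(Y)$ and $B=\operatorname{Out}(X)$. By (F1), $S=A\cup B$ and $\operatorname{In}(Y)\subseteq B$, while $\operatorname{In}(Z)\subseteq A$ for every component $Z\neq Y$. So all components are admissible. Attach their decompositions to a node $(A,B)$ as in case (a), exchanging coordinates for $Y$. ∎

**Part 1.** Only sharpness remains. For $n\ge3k+1$, the clockwise orientation of $C_n^k$ has no directed triangle. So every nonempty clique has a source, and $\omega=k+1$. The graph is $2k$-regular, so its treewidth is at least $2k=2\omega-2$.

**Part 2.** Given such a representation, orient each edge as $u\to v$ with $p_u\in R_v$. The subgraphs of all out-neighbours of $u$ contain $p_u$, so the orientation is 1-perfect.

Conversely, take a two-clique decomposition. For each $v$, choose a node $(A,B)$ whose bag contains the clique $N^+[v]$, and attach a leaf $(A,N^+[v])$. Root the tree.

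We build a graph $H$ with an edge $a_tb_t$ for each node $t$. Start with one edge for the root. For a child $t$ of $s$ with $A_t=A_s$, put $a_t=a_s$ and add a new vertex $b_t$ adjacent to $a_s$ and $b_s$. Otherwise $B_t=B_s$, and we proceed symmetrically. Then $H$ is a 2-tree, so it has no $K_4$ minor.

Label $a_t$ by $A_t$ and $b_t$ by $B_t$. Let $R_v$ be the subgraph induced by the vertices whose label contains $v$. The bags containing $v$ form a subtree, and the edges belonging to adjacent nodes lie in a common triangle. Hence $R_v$ is connected.

Labels are cliques, so intersecting subgraphs belong to adjacent vertices. Let $p_v$ be a vertex labelled $N^+[v]$. If $u\to v$, then $p_u\in R_u\cap R_v$. This is the required representation.

**Part 3.** Let $G$ be the intersection graph of the one- and two-element subsets of $\{1,2,3,4\}$. The pairs induce $C_6^2$ and the singletons are simplicial, so $G$ is 1-p.o.

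Suppose $G$ is represented in an outerplanar graph, drawn with its vertices on a circle and its edges as noncrossing chords. Choose $q_j\in R_{j}$ for $j=1,\dots,4$. By symmetry, assume they occur in this cyclic order. The connected subgraphs
$$R_1\cup R_{13}\cup R_3\qquad\text{and}\qquad R_2\cup R_{24}\cup R_4$$
are disjoint. They give disjoint $q_1q_3$ and $q_2q_4$ paths in the disc, which is impossible. ∎

## 5. Proof of Theorem C(1)

We use the linked-separation method familiar from work of Thomas and Lagergren. For induced minors that method can fail, because contracting a linkage creates unwanted edges. Step 3 shows that 1-perfection prevents this.

A *separation* is a pair $(A,B)$ with $A\cup B=V$ and with $A\setminus B$ anticomplete to $B\setminus A$. Its *order* is the size of $S=A\cap B$. Write $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$.

The *profile* of the side $A$ is the set of pairs $(o,U)$ with the following property: $o$ orients $G[S]$, $U\subseteq S$, and $o$ extends to a 1-perfect orientation of $G[A]$ with no arc from $S\setminus U$ to $A\setminus S$. Since no vertex can have out-neighbours in both $A\setminus S$ and $B\setminus S$, we have:

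**(F3)** $G$ is 1-p.o. if and only if the profiles of $A$ and $B$ contain pairs $(o,U)$ and $(o,U')$, respectively, with $U\cap U'=\emptyset$.

Let $G$ be an obstruction with $\omega\le k$. It is connected. Applying B(1) to $G-v$ shows that $G$ has a tree-decomposition with bags of size at most $w=2k$. We derive a contradiction when $|V|$ is large in terms of $w$.

**Step 1: a long chain of separations.**

Let $|S|\le w$, and let $Z_1,\dots,Z_p$ be the components of $G-S$. The profiles of the sides $S\cup Z_1\cup\dots\cup Z_j$ decrease with $j$. If those for $j-1$ and $j$ were equal, then (F3) and the orientability of $G-Z_j$ would make $G$ 1-p.o. So $p\le q:=2^{w^2}$.

Let $X$ be connected, with $N(X)$ contained in the bag at a node $t$. The nodes whose bags meet $X$ form a subtree. The bag $\beta$ at its node nearest $t$ contains $N(X)$. The components of $G[X\setminus\beta]$ are then components of $G-\beta$. If $|X|>w$, one of them, $X'$, satisfies
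$$X'\subsetneq X,\qquad |X'|\ge(|X|-w)/q,\qquad N(X')\subseteq\beta.$$
Iterate this from $X=V$. The separations $(V\setminus X,N[X])$ form a strictly increasing chain, all of order at most $w$. Its length tends to infinity with $|V|$.

**Step 2: a linked chain.**

Call a strictly increasing chain *linked* if its members have a common order $s$ and there are $s$ disjoint paths from its first separator to its last. We show by induction on $w$ that a chain of length $\ell^{w+1}$ with orders at most $w$ yields a linked chain of length $\ell$. The case $w=0$ is trivial.

Split the chain into blocks of length $\ell$. For a block running from $(A,B)$ to $(A',B')$, apply Menger's theorem in $G[B\cap A']$ between the two separators. If there are $w$ disjoint paths, the block is linked.

Otherwise this subgraph has a separation $(C,C')$ of order less than $w$, with $A\cap B\subseteq C$ and $A'\cap B'\subseteq C'$. Then $(A\cup C,B'\cup C')$ is a separation of $G$ of the same order, lying between the ends of the block. If this happens in every block, apply induction to these $\ell^w$ separations.

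We thus obtain a long linked chain $(A_a,B_a)$, with separators $S_a$ and disjoint paths $P_1,\dots,P_s$. We take the paths to be induced. Each $P_i$ meets each $S_a$ in exactly one vertex $p_i(a)$. Earlier vertices of $P_i$ lie in $A_a\setminus B_a$, and later ones lie in $B_a\setminus A_a$. Write $P_i[a,b]$ for the subpath from $p_i(a)$ to $p_i(b)$.

Because the orders are equal, both sides change strictly along the chain. Discarding the first separation and shortening the paths, we may assume their union misses a vertex. Fix a 1-perfect orientation of the subgraph induced by that union.

**Step 3: contraction creates no new edges.**

Label $S_a$ by the indices of the paths. Colour each pair $a<b$ by the following data:

- the labelled graphs $G[S_a]$ and $G[S_b]$, and the labelled profiles of $A_a$ and $A_b$;
- for each $i$, whether $P_i[a,b]$ is a single vertex, a nontrivial directed path, or neither;
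- for each $i\ne j$, whether an edge joins $P_i[a,b]$ to $P_j[a,b]$.

By Ramsey's theorem, there are four indices all of whose pairs have the same colour. Rename them $1,2,3,4$. By (F2), the alternative "neither" cannot hold for both $P_i[1,2]$ and $P_i[2,3]$. So $P_i[1,4]$ is either a single vertex or a directed path on which the four vertices $p_i(a)$ are distinct.

*Claim.* If an edge joins $P_i[2,3]$ to $P_j[2,3]$, then $p_i(a)p_j(a)\in E$ for $a=1,\dots,4$.

Otherwise all four pairs are nonadjacent, so the two paths are not both single vertices.

Suppose one is a single vertex, say $P_j[1,4]=\{z\}$. In each of $P_i[1,2]$ and $P_i[2,3]$, the vertex $z$ has a neighbour but is adjacent to neither end. Take its last neighbour $u$ in the direction of that segment. The successor of $u$ is nonadjacent to $z$, so $z\to u$. The two segments thus give nonadjacent out-neighbours of $z$, a contradiction.

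Suppose both paths are nontrivial. Place tokens on adjacent vertices of $P_i[2,3]$ and $P_j[2,3]$. Repeatedly take the token at the tail of the arc joining them, and advance it one step along its own directed path. By 1-perfection, the tokens remain adjacent.

Eventually one token leaves its segment, stepping from $S_c$, where $c\in\{2,3\}$, to a vertex strictly beyond $S_c$. The other token is still in its segment and is adjacent to that vertex, so it lies in $S_c$. Just before this step, the tokens therefore occupied $p_i(c)$ and $p_j(c)$. These are adjacent, a contradiction. The claim follows.

**Step 4: conclusion.**

Delete the vertices of $B_2\cap A_3$ outside the paths $P_i[2,3]$, and contract each of these paths. By the claim, the result $G'$ is exactly $G[A_2]$ and $G[B_3]$ glued along their identically labelled separators.

As $A_2\subsetneq A_3$, the graph $G'$ is a proper induced minor of $G$, so it is 1-p.o. But $A_2$ and $A_3$ have the same profile. By (F3), $G$ is 1-p.o., a contradiction.

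All bounds used are computable, so the obstructions with $\omega\le k$ can be found by a finite search.

Finally, let $G$ be any non-1-p.o. graph with $\omega\le k$. A minimal non-1-p.o. induced subgraph of $G$ has treewidth at most $2k-1$. It therefore has an obstruction of clique number at most $2k$ as an induced minor. These obstructions form the required finite list. ∎

## 6. Proof of Theorem C(2) and C(3)

Let $\Gamma$ be a simple graph on a set $L$, with a set $C_e\subseteq L\setminus e$ for each edge $e$. Define $G(\Gamma,C)$ as follows. Make $L$ a clique. For every edge $e=ab$, add an adjacent pair $X_e=\{x_{e,a},x_{e,b}\}$. Join $x_{e,a}$ to $\{a\}\cup C_e$ and $x_{e,b}$ to $\{b\}\cup C_e$.

**Lemma 6.** $G(\Gamma,C)$ is 1-p.o. if and only if one can choose an end $\sigma(e)$ of every edge of $\Gamma$ so that
$$\sigma(e)\in C_f\quad\text{or}\quad\sigma(f)\in C_e\qquad\text{for all }e\ne f.\tag{$*$}$$
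Such a choice is necessarily injective.

*Proof.* Injectivity follows from $C_e\cap e=\emptyset$.

In a 1-perfect orientation, the hole on $e\cup X_e$ is directed. Let $\sigma(e)$ be the end $a$ with $a\to x_{e,a}$. For $e\ne f$, we have $\sigma(e)\neq\sigma(f)$ by (F1). If $\sigma(e)\to\sigma(f)$, then $\sigma(f)$ is adjacent to $x_{e,\sigma(e)}$, so it lies in $C_e$.

Conversely, assume $(*)$. For $e=ab$ with $\sigma(e)=a$, orient $a\to x_{e,a}\to x_{e,b}\to b$, and direct all edges between $X_e$ and $C_e$ towards $C_e$. Inside $L$:

- direct edges from unchosen to chosen vertices;
- orient edges between unchosen vertices arbitrarily;
- orient each edge between chosen vertices as $\sigma(e)\to\sigma(f)$ with $\sigma(f)\in C_e$.

Every out-neighbourhood now lies in $L$ or in one of the cliques $X_e\cup C_e$. ∎

**Part 2.** Let $\Gamma$ be the cycle $1,2,\dots,2r+3$ with the chord $\{r+1,2r+3\}$. Put
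$$P=\{1,\dots,r\},\qquad R=\{r+2,\dots,2r+2\}.$$
No edge of $\Gamma$ joins $P$ to $R$. Let $e_1,\dots,e_r$ be the edges inside $R$. Choose arbitrary sets $M_1,\dots,M_r\subseteq P$. Put $C_{e_j}=L\setminus(e_j\cup M_j)$, and put $C_e=L\setminus e$ for all other edges.

The graph $G=G(\Gamma,C)$ has $6r+11$ vertices. It is not 1-p.o., because $\Gamma$ has more edges than vertices.

*For every edge $g$ of $\Gamma$, the graph $G-X_g$ is 1-p.o.* Indeed, $\Gamma-g$ is connected and unicyclic, so it has an injective choice $\sigma$ of ends. Suppose $(*)$ fails for $e,f$, and put $a=\sigma(e)$ and $c=\sigma(f)$. Since $\Gamma$ is simple, we cannot have both $c\in e$ and $a\in f$. Say $c\notin e$. Then $e=e_j$ and $c\in M_j$ for some $j$, so $a\in R$ and $c\in P$. It follows that $a\in L\setminus f=C_f$, a contradiction.

Now perform any one vertex deletion or edge contraction in $G$. In each case we find $g$ such that removing the remaining vertices of $X_g$, successively as simplicial vertices, leaves an induced minor of $G-X_g$.

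- **The operation involves a vertex of some $X_g$.** One vertex of $X_g$ remains outside $L$. Its neighbours lie in $L$, so it is simplicial.
- **A vertex $a\in L$ is deleted.** Take any $g=ab$. Remove $x_{g,a}$ and then $x_{g,b}$.
- **An edge $g$ of $\Gamma$ is contracted.** Both vertices of $X_g$ become simplicial.
- **Another edge $ac$ inside $L$ is contracted.** Name its ends so that $a\notin R$ or $c\notin P$, and take any $g=ab$. Then $c\in C_g$. Remove $x_{g,a}$ and then $x_{g,b}$.

Hence $G$ is an obstruction. The choices of the $M_j$ give $2^{r^2}$ distinct labelled graphs, which proves the count. The clique $P$, together with one vertex from each $X_{e_j}$, induces an arbitrary split graph with both parts of size $r$.

**Part 3.** The standard reduction to 2-SAT has one variable per edge and one clause per induced three-vertex path. It runs in logarithmic space, so recognition is in NL.

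For hardness, reduce from 2-SAT, which is NL-complete. Replace each clause $\ell\vee\ell'$ by
$$(\ell\vee y)\wedge(\neg y\vee z)\wedge(\neg z\vee\ell'),$$
with fresh variables $y,z$. Now every clause uses two distinct variables, and no two clauses use the same pair.

Let $L$ be the set of literals, and let $\Gamma$ match each literal to its negation. Start with $C_e=L\setminus e$. For each clause $\ell\vee\ell'$ with $\ell\in e$ and $\ell'\in f$, remove $\neg\ell'$ from $C_e$ and $\neg\ell$ from $C_f$. Reading $\sigma(e)$ as the true literal, $(*)$ says exactly that every clause is satisfied. ∎

## 7. Proof of Theorem D

The implication (iii)⇒(i) is the result of Prisner quoted in Section 1.

**(i)⇒(ii).** Deleting a vertex $x$ dominated by $m$ preserves $e(G)$: the cliques containing $x$ cancel in pairs, by adding or removing $m$. By Theorem A, we may therefore assume that $G$ is basic. We have $e(K_1)=1$, so let $G=C_n^k$.

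If $n\le3k$, then $k\ge2$, and the vertices $-k,-1,1,k$ form a hole in $N(0)$. This is excluded, so $n\ge3k+1$. In the clockwise orientation, every nonempty clique then consists of a unique source $v$ and an arbitrary subset of $N^+(v)$. Since $N^+(v)\neq\emptyset$, these terms cancel, and $e(G)=0$.

**(ii)⇒(iii).** We glue local clique trees. Related representations appear in work of Gavril and of Abrishami, Knappe and Kobler.

We use the theorem of Bernstein–Goodman and Gavril. It says that if pairs of maximal cliques of a connected chordal graph are weighted by intersection size, then every maximum-weight spanning tree is a *clique tree*. This means that the cliques containing any given vertex form a subtree.

Weight the pairs of maximal cliques of $G$ in this way, and perturb the weights slightly to make them distinct. For a nonempty clique $C$, let $T_C$ be the unique maximum-weight spanning tree on the maximal cliques containing $C$.

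As $G$ has no induced wheel, $G[N[v]]$ is chordal. So $T_v:=T_{\{v\}}$ is a clique tree of it. For $v\in C$, the maximal cliques containing $C$ therefore induce a subtree of $T_v$. That subtree equals $T_C$, since otherwise replacing it by $T_C$ would increase the weight of $T_v$.

Thus, for a nonempty set $C$, the intersection $\bigcap_{v\in C}T_v$ is a tree if $C$ is a clique, and is empty otherwise. In particular, $G$ is represented in the connected graph $H=\bigcup_vT_v$. Inclusion–exclusion on vertices and on edges gives
$$|V(H)|-|E(H)|=\sum_{\emptyset\ne C\text{ clique}}(-1)^{|C|-1}=e(G)\ge0.$$
So $H$ has at most one cycle. ∎
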